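# Regularity of representations of combinatorial categories: VI in every characteristic, and sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Li proved that finitely generated modules over $\mathrm{FI}^m$, $\mathrm{OI}^m$, $\mathrm{FI}_d$ and $\mathrm{OI}_d$ have finite regularity. We extend this to $\mathrm{VI}_q$ in every characteristic, to $\mathrm{FS}^{op}$, and to all finite products of these categories. We also remove the Noetherian hypothesis on the category from their general criterion. We then determine the exact regularity bound for OI-modules, and prove linear bounds for $\mathrm{FI}^m$-modules and, in characteristic zero, for $\mathrm{FI}_d$-modules.

## 1. Introduction

Let $k$ be a nonzero commutative ring. The following *basic categories* have objects $0,1,2,\dots$. A morphism $a\to n$ is:

- in $\mathrm{FI}_d$, an injection $[a]\to[n]$ with a $d$-colouring of the complement of its image;
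- in $\mathrm{OI}_d$, the same with an increasing injection;
- in $\mathrm{VI}_q$, a linear injection $\mathbb F_q^a\to\mathbb F_q^n$;
- in $\mathrm{FS}^{op}$, a surjection $[n]\to[a]$.

Put $\mathrm{FI}=\mathrm{FI}_1$ and $\mathrm{OI}=\mathrm{OI}_1$. In a finite product $\mathcal C$ of basic categories, the rank $|y|$ of an object is the sum of its coordinates.

A $\mathcal C$-module is a functor from $\mathcal C$ to $k$-modules. It is *free* if it is a direct sum of modules $M(x)=k\mathcal C(x,-)$. Let $H_0(V)_y$ be the quotient of $V_y$ by the images of all $V_x$ with $|x|<|y|$, and let $H_i$ be the left derived functors of $H_0$. Set
$$t_i(V)=\sup\{|y|:H_i(V)_y\ne0\},\qquad \operatorname{reg}V=\sup_{i\ge0}\,(t_i(V)-i),$$
with $t_i(V)=-1$ if $H_i(V)=0$.

For $0\le g\le r$, say that $V$ has *type* $(g,r)$ if $t_0(V)\le g$ and $t_1(V)\le r$. Equivalently, $V$ is the cokernel of a map $P_1\to P_0$ of free modules, with $P_0$ generated in ranks $\le g$ and $P_1$ in ranks $\le r$.

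### Previously known results

**Finiteness.** For Noetherian $k$, Gan and Li [GL1, Theorem 1.3] proved that finitely generated modules over $\mathrm{FI}^m$, $\mathrm{OI}^m$, $\mathrm{FI}_d$ and $\mathrm{OI}_d$ have finite regularity. They deduced this from a criterion for locally Noetherian categories with an "inductive functor". Nagpal [N] proved finiteness for $\mathrm{VI}_q$ when $q$ is invertible in $k$.

**FI and VI.** An FI-module of type $(g,r)$ satisfies
$$\operatorname{reg}V\le\max(g,\ g+r-1)\tag{1}$$
by Church and Ellenberg [CE, Theorem A]. The same holds for finitely generated $\mathrm{VI}_q$-modules if $k$ is Noetherian and $q\in k^\times$ [GL3, Theorem 3.2].

**OI.** An OI-module of type $(g,r)$ has regularity at most $2^{2^g}r$ [GL4].

**Products.** Gan and Ta [GT1, GT2] bounded the regularity for $\mathrm{FI}^m$, and for $\mathrm{VI}_q^m$ with $q\in k^\times$, by a recursively defined function of $m,g,r$. For $m\ge2$ it grows at least exponentially in $g$.

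**$\mathrm{FI}_d$.** In characteristic zero, Sam and Snowden [SS2] bounded the regularity by an unspecified function of the $t_i$ with $i\le1+\lfloor d^2/4\rfloor$. They asked whether this range is optimal, and asked for an explicit bound.

### New results

**Theorem A.** *Let $k$ be Noetherian and let $\mathcal C$ be a finite product of basic categories. Every finitely generated $\mathcal C$-module has finite regularity.*

There is no assumption on $q$, so this answers Question II of [GL1]. The proof does not use the results of [GL1].

**Theorem B.** *Let $k$ be Noetherian. A locally finite, locally bounded graded category with an inductive functor of any multiplicity is locally Noetherian over $k$. Hence local Noetherianity can be deleted from the hypotheses of [GL1, Theorems 1.1 and 1.2].*

This answers Question I of [GL1]. The case of multiplicity one was known [GL2].

The remaining theorems concern Question III of [GL1], which asks for explicit bounds.

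**Theorem C.** *Let $0\le g\le r$ and $r\ge2$. The largest regularity of an OI-module of type $(g,r)$ is exactly*
$$2^g(r-g+1)-2.$$

**Theorem D.** *Let $0\le g\le r$ and $r\ge2$. Let $V$ be a module of type $(g,r)$ over $\mathrm{FI}^a\times\mathrm{VI}_q^b\times\mathrm{OI}^c$, where $a+b+c\ge1$. If $b>0$, assume that $k$ is Noetherian, $q\in k^\times$ and $V$ is finitely generated. Then*
$$\operatorname{reg}V\le(a+b)(g+r+1)+c\,2^g(r-g+1)-2.$$

For $\mathrm{FI}^m$ this gives the linear bound $m(g+r+1)-2$. Its order of magnitude is correct, since there are modules of type $(0,r)$ with regularity at least $m(r-1)$.

**Theorem E.** *Every nonzero $\mathrm{FI}_d$-module over a $\mathbb Q$-algebra satisfies*
$$\operatorname{reg}V\le t_0(V)+d\cdot\max_{0\le i\le d}t_i(V).$$
*The range $i\le d$ is optimal: over $\mathbb Q$, no function of $t_0,\dots,t_{d-1}$ bounds the regularity.*

This answers the two questions of Sam and Snowden above.

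In the following cases we obtain finiteness but no bound in terms of the $t_i$: $\mathrm{OI}_d$ for $d\ge2$; $\mathrm{FI}_d$ for $d\ge2$ when $k$ is not a $\mathbb Q$-algebra; $\mathrm{FS}^{op}$; and $\mathrm{VI}_q$ when $q\notin k^\times$.

## 2. A Koszul complex

### Words and rules

Encode a morphism $f:a\to n$ of a basic category by a word $w(f)=w_1\cdots w_n$ over a finite alphabet depending only on $a$. For each position $i$ define a finite set $R_i$ of *rules*, as follows.

| Category | Letter $w_i$ | Rules in $R_i$ |
|---|---|---|
| $\mathrm{FI}_d$, $\mathrm{OI}_d$ | the preimage of $i$ if there is one, otherwise the colour of $i$ | $w_i=c$, for a colour $c$ |
| $\mathrm{VI}_q$ | row $i$ of the matrix of $f$ | $w_i=\sum_{j<i}\lambda_jw_j$, for $\lambda\in\mathbb F_q^{i-1}$ |
| $\mathrm{FS}^{op}$ | the image of $i$ in $[a]$ | $w_i=w_j$, for $j<i$ |

Composition of morphisms is substitution of words.

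In a product category, use disjoint alphabets for the factors and concatenate the words. Each position has the rules of its own block. For a fixed source $x$, the word determines the morphism, including its target. Order the alphabet, and order each set $\mathcal C(x,y)$ lexicographically.

Let $R_i(f)\subseteq R_i$ be the set of rules that $w(f)$ satisfies. Call $i$ a *pivot* of $f$ if $R_i(f)=\emptyset$.

A *system* $h$ on $y$ consists of a set $D$ of positions and one rule $h_i\in R_i$ for each $i\in D$. Solving these equations from left to right expresses every letter in terms of the letters outside $D$. The resulting expressions form the word of a morphism
$$\iota_h:y_h\to y,\qquad |y_h|=|y|-|D|.$$

**Lemma 2.1.**

1. *The map $f'\mapsto\iota_hf'$ is an order-preserving bijection from $\mathcal C(x,y_h)$ onto the set of $f\in\mathcal C(x,y)$ satisfying $h$. Its inverse deletes the letters in positions $D$.*
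2. *Every $f:x\to y$ has exactly $|x|$ pivots, and the deletion in (1) carries pivots to pivots.*
3. *If $|y|>|x|$, the first non-pivot $i$ of $f$ has $|R_i(f)|=1$.*

*Proof.* It suffices to treat one block. In the three rows of the table, the pivots are respectively the positions of:

- the letters from $[a]$;
- the rows outside the span of the earlier rows;
- the first occurrences of letters.

In each case there are $a$ of them. Deleting non-pivots leaves the word of a morphism with the same pivot letters. A word satisfying $h$ is recovered uniquely from its letters outside $D$. Two distinct words satisfying $h$ first differ at a position outside $D$, because a rule determines a letter from the earlier ones. This proves (1) and (2).

For (3), a position has only one colour. For $\mathrm{VI}_q$ the letters before the first non-pivot are linearly independent, and for $\mathrm{FS}^{op}$ they are distinct. ∎

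### The complex

For $i\in D$, let $h\setminus i$ be the system obtained by dropping $h_i$. By Lemma 2.1(1), $\iota_h$ factors through $\iota_{h\setminus i}$ by a unique morphism $y_h\to y_{h\setminus i}$. Define
$$K^p(V)_y=\bigoplus_{h:\ |y_h|=p}V_{y_h}.$$
The differential $\partial$ is the sum of the maps $V_{y_h}\to V_{y_{h\setminus i}}$ with signs $(-1)^{\#\{j\in D:\,j<i\}}$. Uniqueness of the factorizations gives $\partial^2=0$.

For FI and OI this is the usual Koszul complex $\bigoplus_{S\subseteq[n]}V(S)$, graded by $|S|$; compare [CE]. For $\mathrm{VI}_q$ and $\mathrm{FS}^{op}$, the sets $R_i$ come from the familiar supersolvable structure of the subspace and partition lattices. For a product category, $K$ is the total complex of the constructions in the separate variables.

**Proposition 2.2.** *We have $H_i(V)_y\cong H^{|y|-i}(K(V)_y)$. Thus, for $\rho\ge0$, $\operatorname{reg}V\le\rho$ if and only if every $K(V)_y$ is exact in degrees $>\rho$.*

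*Proof.* The functor $K(-)_y$ is exact and commutes with direct sums. By Lemma 2.1, every morphism to $y$ from an object of smaller rank factors through some $\iota_h$ with $|D|=1$. So the top cohomology of $K(V)_y$ is $H_0(V)_y$.

By Lemma 2.1(1),
$$K(M(x))_y=\bigoplus_{f\in\mathcal C(x,y)}\ \bigotimes_{i=1}^{|y|}\Big(k^{R_i(f)}\xrightarrow{\ \text{sum}\ }k\Big),$$
with each factor in degrees $0,1$. If $|y|>|x|$, every summand has a contractible factor by Lemma 2.1(3). If $|y|=|x|$, the complex lies in its top degree. So the cohomology below the top degree vanishes on free modules, and $K$ computes the derived functors of $H_0$. ∎

In particular, restriction of scalars does not change the $t_i$. For an exact sequence $0\to U\to V\to W\to0$ we use the usual inequalities
$$\begin{aligned}\operatorname{reg}V&\le\max(\operatorname{reg}U,\ \operatorname{reg}W),\\ \operatorname{reg}U&\le\max(\operatorname{reg}V,\ \operatorname{reg}W+1),\\ \operatorname{reg}W&\le\max(\operatorname{reg}V,\ \operatorname{reg}U-1).\end{aligned}$$

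**Lemma 2.3.** *Let $V$ be an $\mathrm{FI}_d$- or $\mathrm{OI}_d$-module over a field, with finite-dimensional values. If some nonzero $v\in V_N$ is killed by every morphism $N\to N+1$, then $\operatorname{reg}V\ge N$.*

*Proof.* The copies of $v$ give $\binom nNd^{\,n-N}$ independent cocycles in $K^N(V)_n$. For large $n$ this exceeds
$$\dim K^{N-1}(V)_n=\binom n{N-1}d^{\,n-N+1}\dim V_{N-1},$$
which is read as $0$ if $N=0$. So $H^N(K(V)_n)\neq0$. ∎

## 3. Proof of Theorem A

We pass to leading terms and use Higman's lemma, as in the Noetherianity proofs of [PS, SS1]. We then run an induction along a finite automaton. Tosteson [T] used leading terms and ordered automata in a similar spirit, to prove exactness of certain iterated Koszul complexes of $\mathrm{FS}^{op}$-modules.

Fix a finite alphabet. Write $u\preceq v$ if the word $u$ is obtained from $v$ by deleting letters. Let $G$ assign an ideal of the Noetherian ring $k$ to each word, with $G(u)\subseteq G(v)$ whenever $u\preceq v$.

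Given a word $v$ of length $n$ and finite sets $X_1,\dots,X_n$, define a complex by
$$L^p(v)=\bigoplus_{\substack{D\subseteq[n]\\|D|=n-p}}\ \ \bigoplus_{h\in\prod_{i\in D}X_i}G(v\setminus D).$$
Here $v\setminus D$ is $v$ with the positions in $D$ deleted. The differential is the sum of the inclusions obtained by dropping one $h_i$, with the same signs as before.

**Lemma 3.1.** *There is an integer $N$, depending only on $G$, such that $L(v)$ is exact in degrees $>N+z$, where $z$ is the number of $i$ with $X_i=\emptyset$.*

*Proof.* Call $v$ *critical* if $G(v)\ne\sum_{u\prec v}G(u)$. There are only finitely many critical words. Otherwise, Higman's lemma (the order $\preceq$ is a well-quasi-order) gives an infinite chain $v_1\prec v_2\prec\cdots$ of them. Then $G(v_1)\subsetneq G(v_2)\subsetneq\cdots$, which is impossible.

Let $\ell$ bound the lengths of the critical words, and put
$$\sigma(v)=\{u\preceq v:\ u\text{ has length}\le\ell\}.$$
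By induction on length, $G(v)=\sum_{u\in\sigma(v)}G(u)$. Also, $\sigma(uv)$ is determined by $\sigma(u)$ and $v$. Let $N$ be the number of words of length $\le\ell$.

For a word $u$, define $L(u;v)$ like $L(v)$, but with coefficients $G(u\cdot(v\setminus D))$. We prove by induction on $n$ that
$$H^p(L(u;v))=0\quad\text{for }p>N-|\sigma(u)|+z.\tag{2}$$
Taking $u$ empty then proves the lemma.

For $n=0$ the complex lies in degree $0$, so (2) holds. Otherwise write $v=cv'$ with $c$ a letter, and attach the sets $X_2,\dots,X_n$ to $v'$. Separating the terms with $1\in D$ from the others identifies $L(u;v)$ with $\operatorname{Cone}(\psi)[-1]$, where
$$\psi:L(u;v')^{\oplus X_1}\longrightarrow L(uc;v')$$
is the sum of the inclusions. This gives exact sequences
$$H^{p-1}(L(uc;v'))\to H^p(L(u;v))\to H^p(L(u;v'))^{\oplus X_1}.$$
Let $p$ be as in (2). There are three cases.

- *$X_1=\emptyset$.* The right term is zero. The left term vanishes by induction, because $v'$ has only $z-1$ empty sets.
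- *$X_1\neq\emptyset$ and $\sigma(uc)\supsetneq\sigma(u)$.* Both outer terms vanish by induction.
- *$X_1\neq\emptyset$ and $\sigma(uc)=\sigma(u)$.* Then $L(uc;v')=L(u;v')$ and $\psi$ is a split surjection. Hence $H^p(L(u;v))$ is a sum of $|X_1|-1$ copies of $H^p(L(u;v'))$, which vanishes by induction. ∎

*Proof of Theorem A.* A finitely generated module has a finite filtration with quotients of the form $M(x)/W$. So it suffices to show that every submodule $W\subseteq M(x)$ has finite regularity.

For $f:x\to y$, let $J(f)$ be the ideal of coefficients of $f$ in those elements of $W_y$ that are supported on morphisms $\le f$. By Lemma 2.1(1), $J(f')\subseteq J(\iota_hf')$.

Let $\hat w(f)$ be the word $w(f)$ with its pivots marked. It is a word over a doubled, still finite, alphabet.

Suppose that $f$ and $f'$ have source $x$ and that $\hat w(f')\preceq\hat w(f)$. Both words have exactly $|x|$ marked letters, so the set $D$ of deleted positions contains no pivot. Choose $h_i\in R_i(f)$ for each $i\in D$. Lemma 2.1(1) gives $f=\iota_hf'$, and so $J(f')\subseteq J(f)$. Consequently the monotone function
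$$G(v)=\sum_{\hat w(f')\preceq v}J(f')$$
satisfies $G(\hat w(f))=J(f)$ for all $f$. Let $N$ be the integer given by Lemma 3.1 for this $G$.

Fix $y$, and use $\iota_h$ to regard each $W_{y_h}$ as a submodule of $k\mathcal C(x,y)$. The components of the differential of $K(W)_y$ are then signed inclusions. For $f\in\mathcal C(x,y)$, the cochains whose components are all supported on morphisms $\le f$ form a subcomplex. These subcomplexes give a finite filtration of $K(W)_y$.

Consider the graded piece at $f$. Its $h$-component is zero unless $f$ satisfies $h$. If $f$ satisfies $h$, write $f=\iota_hf'$. By Lemma 2.1(1) and (2), the component is then
$$J(f')=G(\hat w(f)\setminus D).$$
So the graded piece is the complex $L(\hat w(f))$ for the sets $X_i=R_i(f)$. Exactly $|x|$ of these sets are empty, so it is exact in degrees $>N+|x|$.

The same therefore holds for $K(W)_y$. Since $N$ does not depend on $y$, we get $\operatorname{reg}W\le N+|x|$. ∎

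The linearity of truncations in [GL1, Theorem 1.4] extends as well. Let $\tau_nV$ be the part of $V$ in ranks $\ge n$.

**Corollary 3.2.** *In Theorem A, if $n\ge\operatorname{reg}V$, then $H_i(\tau_nV)$ is concentrated in rank $n+i$ for every $i$.*

*Proof.* The complex $K(\tau_nV)_y$ is the part of $K(V)_y$ in degrees $\ge n$. It therefore has cohomology only in degree $n$. ∎

## 4. Proof of Theorem B

In this section $\mathcal C$ is a locally finite, locally bounded graded category in the sense of [GL1]. In particular, its morphism sets are finite and it has finitely many objects of each rank.

An *inductive functor of multiplicity $d$* is an exact endofunctor $F$ of the category of $\mathcal C$-modules, with a natural transformation $\theta=(\theta_1,\dots,\theta_d):\mathrm{Id}^{\oplus d}\to F$, such that:

- each $FM(x)$ is finitely generated and each $\theta_{M(x)}$ is injective;
- the functor $\Delta=\operatorname{coker}\theta$ satisfies $t_0(\Delta V)=t_0(V)-1$ for $V\ne0$.

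A morphism $a\to n$ of $\mathrm{OI}_d$ defines a natural transformation $F^a\to F^n$. It is the horizontal composite whose $i$-th factor is $\mathrm{id}_F$ if $i$ is in the image, and $\theta_c$ if $i$ has colour $c$. By the interchange law, this assignment respects composition. Hence
$$\Phi(V)_n=\bigoplus_{|x|=0}(F^nV)_x$$
defines an exact functor $\Phi$ from $\mathcal C$-modules to $\mathrm{OI}_d$-modules.

The quotient of $F^nV$ by the images of all the maps $F^{i-1}\theta_cF^{n-i}$ is $\Delta^nV$. Indeed, by induction and exactness of $F$, dividing by the images with $i\ge2$ gives $F\Delta^{n-1}V$. By naturality of $\theta$, dividing further by those with $i=1$ gives $\Delta^nV$. Thus
$$H_0(\Phi V)_n=\bigoplus_{|x|=0}(\Delta^nV)_x.$$

Let $V\neq0$ be finitely generated, with $t_0(V)=g$. Then $\Delta^gV$ is nonzero and generated in rank $0$, so $\Phi V\ne0$. Also $\Delta^nV=0$ for $n>g$, so $t_0(\Phi V)\le g$.

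The functor $F$ preserves finite generation, because it is exact and each $FM(x)$ is finitely generated. So each $\Phi(V)_n$ is a finitely generated $k$-module. Therefore $\Phi V$ is finitely generated. Finitely generated $\mathrm{OI}_d$-modules over a Noetherian ring are Noetherian [SS1, §7.1], so $\Phi V$ is Noetherian.

Every nonzero $\mathcal C$-module contains a nonzero finitely generated submodule, so the exact functor $\Phi$ kills no nonzero module. An infinite strictly increasing chain of submodules of $V$ would therefore give one in $\Phi V$. Hence $V$ is Noetherian. ∎

## 5. Proof of Theorem C

Put $c=r-g+1$ and $B=2^gc$. For the upper bound, we construct contracting homotopies in degrees $>B$ on the Koszul complexes of free modules, compatible with every presentation of type $(g,r)$.

### 5.1. Free modules as polynomials

The module $M(j)_n$ has as basis the subsets $\{s_1<\dots<s_j\}$ of $[n]$. Put $s_0=0$ and $s_{j+1}=n+1$. For $0\le i\le j$, call $b_i=s_{i+1}-s_i$ the *length of gap $i$*. Identify the subset with the monomial $x^b=x_0^{b_0}\cdots x_j^{b_j}$. Then $M(j)_n$ is the space of forms of degree $n+1$ divisible by $x_0\cdots x_j$.

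For $T\subseteq[j]$, the *face map* $\pi_T:M(j)\to M(|T|)$ keeps the points $s_i$ with $i\in T$. By Yoneda's lemma, every homomorphism $M(j)\to M(j')$ is a linear combination of face maps. On polynomials, $\pi_T$ is the ring homomorphism $x_i\mapsto x_{|T\cap[i]|}$.

For $a\in\mathbb Z_{\ge1}^{j+1}$, let $M_a\subseteq M(j)$ consist of the multiples of $x^a$. It is a submodule, since morphisms of OI never shorten gaps. Write $|a|=\sum a_i$, and define $a_T$ by $\pi_T(x^a)=x^{a_T}$. Then $|a_T|=|a|$. For $-1\le e\le j-1$, put
$$Z_{a,e}=\{u\in M_a:\ \pi_Tu=0\text{ whenever }|T|\le e\}.$$
Thus $Z_{a,-1}=M_a$.

**Lemma 5.1.**

1. *Let $u_T\in(M_{a_T})_n$, for $|T|\le e$, be a family compatible under face maps. Then some $u\in(M_a)_n$ has $\pi_Tu=u_T$ for all $|T|\le e$.*
2. *We have $\operatorname{reg}Z_{a,e}\le|a|+e$.*

*Proof.* (1) Use the coordinates $x_0$ and $\delta_i=x_i-x_{i-1}$. Up to renaming variables, $\pi_T$ sets $\delta_i=0$ for $i\notin T$.

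Write $u_T=x^{a_T}Q_T$, and regard $Q_T$ as a form in $x_0$ and the $\delta_i$ with $i\in T$. Monomials are nonzerodivisors, so $Q_T$ restricts to $Q_{T'}$ for $T'\subseteq T$. Let $Q$ be the sum, over $|T|\le e$, of the terms of $Q_T$ that involve every $\delta_i$ with $i\in T$. Then $Q$ restricts to each $Q_T$. Take $u=x^aQ$.

(2) First let $e=-1$. The complex $K(M_a)_n$ splits as a direct sum over the $j$-subsets of $[n]$. Each summand is a tensor product over the gaps, with degrees raised by $j$.

The factor for gap $i$ has as basis the sets of at least $a_i-1$ points in that gap, graded by size. It is a truncation of the augmented cochain complex of a possibly empty simplex. It is therefore homotopy equivalent to a free $k$-module, possibly zero, in degree $a_i-1$. So all cohomology lies in degree $j+\sum(a_i-1)=|a|-1$.

For $e\ge0$, part (1) gives an exact sequence
$$0\to Z_{a,e}\to Z_{a,e-1}\to\bigoplus_{|T|=e}Z_{a_T,e-1}\to0.$$
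The bound follows by induction on $e$. ∎

### 5.2. Compatible homotopies

For $0\le j\le r$, set
$$e_j=\min(j-1,g),\qquad c_j=\begin{cases}2^{g-j}c&\text{if }j\le g,\\1&\text{if }j>g.\end{cases}$$
Call $a\in\mathbb Z_{\ge1}^{j+1}$ *admissible* if $a_i\le c_j$ for all $i$.

**Lemma 5.2.** *If $a$ is admissible, then $a_T$ is admissible for $|T|\le e_j$, and $|a|+e_j\le B$.*

*Proof.* Let $t=|T|$. Each entry of $a_T$ is a sum of at most $j-t+1$ entries of $a$.

Suppose $j\le g$. Such a sum is at most $2^{j-t}c_j=c_t$. Also
$$|a|+e_j\le(j+1)c_j+j-1\le2^jc_j=B,$$
because $2^j-j-1\ge\max(0,j-1)$.

Suppose $j>g$, so that $c\ge2$. The sum is at most $r-t+1=c+(g-t)\le2^{g-t}c=c_t$. Also
$$|a|+e_j\le r+1+g=c+2g\le2^gc=B.\qquad∎$$

**Proposition 5.3.** *Fix $n$. There are $k$-linear maps $s_j:K^p(M(j))_n\to K^{p-1}(M(j))_n$, for $0\le j\le r$ and $p>B$, such that:*

- *(a) $\partial s_j+s_j\partial=\mathrm{id}$ in degrees $>B$;*
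- *(b) $\pi_Ts_j=s_{|T|}\pi_T$ for $|T|\le e_j$;*
- *(c) $s_j$ preserves $K(M_a)_n$ for every admissible $a$.*

*Proof.* We omit the subscript $n$. Use increasing induction on $j$ and, for fixed $j$, decreasing induction on $p$. The complexes vanish for $p>n$, which starts the inner induction.

Let $u$ be a basis element of $K^p(M(j))$, that is, a monomial $x^b$ in one of the summands. Put $a_i=\min(b_i,c_j)$. Then $a$ is the largest admissible vector with $u\in K(M_a)$.

For $|T|\le e_j$, the element $s_{|T|}\pi_Tu$ lies in $K^{p-1}(M_{a_T})$, by Lemma 5.2 and (c). These elements are compatible under face maps by (b), since $e_{|T|}=|T|-1$. Applying Lemma 5.1(1) in each summand, choose $v\in K^{p-1}(M_a)$ with
$$\pi_Tv=s_{|T|}\pi_Tu\qquad\text{for all }|T|\le e_j.$$

Put $z=u-s_j\partial u-\partial v$. It lies in $K^p(M_a)$ by (c) in degree $p+1$. It is a cocycle, by (a) applied to $\partial u$. For $|T|\le e_j$,
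$$\pi_Tz=(\mathrm{id}-s_{|T|}\partial-\partial s_{|T|})\pi_Tu=0.$$
So $z$ is a cocycle in $K^p(Z_{a,e_j})$. Since $p>B\ge|a|+e_j$, Lemma 5.1(2) gives $z=\partial v'$ with $v'\in K^{p-1}(Z_{a,e_j})$.

Define $s_ju=v+v'$. Then (a) and (b) hold on $u$. If $u\in K(M_{a'})$ with $a'$ admissible, then $a'\le a$ entrywise, so $s_ju\in K(M_a)\subseteq K(M_{a'})$. Since $K(M_{a'})$ is spanned by basis elements, (c) follows. ∎

### 5.3. The upper bound

Let $V=\operatorname{coker}(\varphi:P_1\to P_0)$ be a presentation of type $(g,r)$. The components of $\varphi$ are linear combinations of face maps $\pi_T:M(j)\to M(|T|)$ with $j\le r$ and $|T|\le g$. Each such map is an identity or has $|T|\le e_j$.

So the homotopies of Proposition 5.3 commute with $\varphi$. They therefore preserve $K(\ker\varphi)_n$, and $\operatorname{reg}(\ker\varphi)\le B$. The exact sequence $0\to\ker\varphi\to P_1\to P_0\to V\to0$ now gives
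$$\operatorname{reg}V\le\max(g,\ r-1,\ B-2)=B-2.$$
For the last equality, note that $B\ge r+g+1$ if $g<r$, and that $B=2^r\ge r+2$ if $g=r\ge2$.

### 5.4. The lower bound

The value of $B$ is the same for $(r,r)$ and $(r-1,r)$, so we may assume $g<r$. By restricting scalars from a residue field, we may assume that $k$ is a field. The example is modelled on the halving strategy in Ehrenfeucht–Fraïssé games on linear orders.

For $0\le j\le g$ and each binary string $\alpha$ of length $j$, take a generator $z_\alpha$ of rank $j$. For a $j$-subset $S\subseteq[n]$, write $z_\alpha(S)$ for the corresponding image in rank $n$.

The *active gap* of $(\alpha,S)$ is gap $i$ of $S$, where $i$ is the number of ones in $\alpha$. A point $t$ in this gap splits it into the active gaps of $(\alpha0,S\cup\{t\})$ and $(\alpha1,S\cup\{t\})$. Define $V$ by the relations
$$z_\alpha(S)=z_{\alpha0}(S\cup\{t\})+z_{\alpha1}(S\cup\{t\})\quad\text{if $j<g$ and $t$ is in the active gap},\tag{3}$$
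$$z_\alpha(S)=0\quad\text{if $j=g$ and the active gap has length}\ge c.\tag{4}$$
Relations (3) are generated in rank $j+1\le g$, and relations (4) in rank $g+c-1=r$. So $V$ has type $(g,r)$.

We have $z_\alpha(S)=0$ whenever the active gap has length at least $2^{g-j}c$. This follows by decreasing induction on $j$, choosing $t$ in the middle of the gap. In particular, the image of $z_\emptyset$ in $V_{B-1}$ is zero.

Its image in $V_{B-2}$ is not zero. To see this, define a functional $\varepsilon$ on the symbols in rank $B-2$ recursively, starting with $\varepsilon(z_\emptyset(\emptyset))=1$. In (3), give the value $\varepsilon(z_\alpha(S))$ to the term on the right with the shorter active gap, choosing the first in a tie. Give the other term the value $0$.

This is well defined, because each symbol with a nonempty string occurs on the right of exactly one relation (3). By construction, $\varepsilon$ respects (3). If $\varepsilon(z_\alpha(S))\ne0$, the active gap has length at most $(B-1)/2^j$. For $j=g$ this is less than $c$, so $\varepsilon$ also respects (4).

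Thus $V_{B-2}$ contains a nonzero element killed by every morphism to $B-1$. Lemma 2.3 gives $\operatorname{reg}V\ge B-2$. This completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

**Proposition 6.1.** *Let $\mathcal C$ and $\mathcal C'$ be finite products of basic categories, and let $0\le g\le r$. Suppose their modules of type $(g,r)$ have regularity at most $\rho$ and $\rho'$ respectively. Then every $(\mathcal C\times\mathcal C')$-module $V$ of type $(g,r)$ satisfies*
$$\operatorname{reg}V\le\rho+\rho'+2.$$
*The same holds with "finitely generated" added to both the hypothesis and the conclusion.*

*Proof.* Fixing one variable in $M(x,x')$ gives a finite direct sum of copies of $M(x)$ or of $M(x')$. So all the slices $V(-,y')$ and $V(y,-)$ have type $(g,r)$.

Fix $y$, and let $L$ be the complex of $\mathcal C'$-modules $y'\mapsto K(V(-,y'))_y$. Its terms are finite direct sums of slices, so they have type $(g,r)$. By the hypothesis on $\mathcal C$, it is exact in degrees $>\rho$. Hence it is quasi-isomorphic to its subcomplex
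$$L^0\to\cdots\to L^{\rho+1}\to U\to0,$$
where
$$U=\operatorname{im}(L^{\rho+1}\to L^{\rho+2})\cong\operatorname{coker}(L^\rho\to L^{\rho+1}).$$
The module $U$ is obtained from $L^{\rho+1}$ by adding relations in ranks $\le g\le r$. So it also has type $(g,r)$.

This subcomplex lies in degrees $\le\rho+2$, and each of its terms has regularity at most $\rho'$. Apply the exact functor $K(-)_{y'}$ and take the total complex. The result is quasi-isomorphic to $K(V)_{(y,y')}$ and is exact in degrees $>\rho+2+\rho'$.

If $V$ is finitely generated, so are all the slices and $U$. This gives the last assertion. ∎

By (1), we may take $\rho+2=g+r+1$ for each factor FI or $\mathrm{VI}_q$. By Theorem C, we may take $\rho+2=2^g(r-g+1)$ for each factor OI. Proposition 6.1 says that the quantities $\rho+2$ add under products. This proves Theorem D. ∎

For the lower bound stated after Theorem D, let $V$ be the quotient of the constant $\mathrm{FI}^m$-module $k$ by its values at the objects with some coordinate $\ge r$. It has type $(0,r)$. At $(r,\dots,r)$, its Koszul complex is a tensor product of $m$ complexes, each homotopy equivalent to $k$ in degree $r-1$. So $\operatorname{reg}V\ge m(r-1)$.

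## 7. Proof of Theorem E

By restriction of scalars, assume $k=\mathbb Q$. Put $g=t_0(V)$ and $r=\max_{0\le i\le d}t_i(V)$. We may assume $r<\infty$.

Regard $V$ as a functor on finite sets, and let $E=\mathbb Q^d$ have the colours as a basis. Then
$$K^p(V)_n=\bigoplus_{\substack{D\subseteq[n]\\|D|=n-p}}V([n]\setminus D)\otimes E^{\otimes D}\otimes\det(\mathbb Q^D),$$
and this is a complex of representations of the symmetric group $\mathfrak S_n$.

Fix $n\ge p>g+dr$ and a subset $A\subseteq[n]$ of size $r+1$. We show that $H^p(K(V)_n)$ has no nonzero $\mathfrak S_A$-invariants, and also that it is generated by them. It is then zero, which proves the bound.

**Step 1: the complex $K(V)_n^{\mathfrak S_A}$ is exact.** Filter it by $|D\setminus A|$. The graded pieces are direct sums of shifts of chain complexes $Y_T(V)$, for $T\subseteq[n]\setminus A$, where
$$Y_T(V)_i=\Big(\bigoplus_{D\subseteq A,\ |D|=i}V\big(T\cup(A\setminus D)\big)\otimes E^{\otimes D}\otimes\det(\mathbb Q^D)\Big)^{\mathfrak S_A}.$$
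These complexes have three properties.

- The functor $Y_T$ is exact, since the characteristic is zero.
- We have $Y_T(V)_i=0$ for $i>d$. Indeed, $\mathfrak S_D$ acts trivially on the first tensor factor, and $(E^{\otimes D}\otimes\det\mathbb Q^D)^{\mathfrak S_D}\cong\bigwedge^iE$.
- The complex $Y_T(M(j))$ is exact for $j\le r$. Before taking invariants, it splits over the morphisms $f:[j]\to T\cup A$. The summand for $f$ is the augmented chain complex of the simplex on the nonempty set $A\setminus\operatorname{im}f$.

Put $Z_0=V$. For $0\le i\le d$, choose exact sequences
$$0\to Z_{i+1}\to P_i\to Z_i\to0$$
with $P_i$ free and generated in ranks $\le r$. This is possible because $t_0(Z_{i+1})\le\max(t_0(P_i),t_{i+1}(V))$.

By the first and third properties,
$$H_i(Y_T(V))\cong H_{i-d-1}(Y_T(Z_{d+1})),$$
which is zero for $i\le d$. The second property covers $i>d$. So every $Y_T(V)$ is exact, and Step 1 follows. Since taking invariants is exact, $H^p(K(V)_n)^{\mathfrak S_A}=0$.

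**Step 2: $H^p(K(V)_n)$ is generated by its $\mathfrak S_A$-invariants.** Choose a surjection $P\to V$ with $P$ free and generated in ranks $\le g$.

In a standard basis vector of $K^p(P)_n$, the morphism to $[n]\setminus D$ colours at least $p-g>dr$ points. Some $r+1$ of these points have the same colour, and permuting them fixes the basis vector. So every basis vector is fixed by a conjugate of $\mathfrak S_A$. Hence $K^p(P)_n$ is generated, as a representation of $\mathfrak S_n$, by its $\mathfrak S_A$-invariants.

By Maschke's theorem, the subquotient $H^p(K(V)_n)$ of $K^p(P)_n$ is also a quotient of it. So it has the same property. This proves $\operatorname{reg}V\le g+dr$.

**Optimality of the range.** Let $S=\mathbb Q[z_1,\dots,z_d]$. A nonnegatively graded $S$-module $W$ defines an $\mathrm{FI}_d$-module $\widetilde W$ with $\widetilde W_n=W_n$. A morphism acts by the product of the variables indexed by the colours of its coloured points. The functor $W\mapsto\widetilde W$ is exact.

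The minimal free resolution of $S/(z_1,\dots,z_d)^{N+1}$ has its successive terms generated in degrees $0,N+1,\dots,N+d$. Let $W^{(N)}$ be the graded dual of this finite-length module, shifted to lie in degrees $0,\dots,N$. The dual resolution resolves $W^{(N)}$. For $j<d$, its $j$-th term is a sum of copies of $S(-j)$. Hence, for $i<d$,
$$t_i\big(\widetilde{W^{(N)}}\big)\le\max_{0\le j\le i}t_{i-j}\big(\widetilde{S(-j)}\big).$$
The right side is finite by Theorem A and does not depend on $N$. On the other hand, $\operatorname{reg}\widetilde{W^{(N)}}\ge N$ by Lemma 2.3. So $t_0,\dots,t_{d-1}$ do not bound the regularity. ∎
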